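\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The limit law of the supercritical minimum mean-weight cycle\\ in the complete digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
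\maketitle

\begin{abstract}
We find the joint limit law of the length and the weight of the minimum mean-weight cycle in the complete digraph with exponential weights, in the supercritical regime.
The length divided by $\pi^{-2}\log^3 n$ converges to a standard exponential variable, and the fluctuations of the mean weight follow the Landau distribution.
Ding, Sun and Wilson had determined both quantities up to constant factors.
\end{abstract}

\section{Introduction}\label{sec:intro}
\subsection{The minimum mean-weight cycle}
Give each arc $uv$ of the complete digraph on $[n]$ an independent exponential weight $W_{uv}$ of mean $1$.
The \emph{mean weight} of a directed cycle is its total weight divided by its length.
Almost surely a unique cycle $\cC_n$ has the least mean weight.
We call it the \emph{optimal} cycle, and write $\mu_n$ for its mean weight and $|\cC_n|$ for its length.
Equivalently, $\mu_n$ is the eigenvalue of the weight matrix in the min-plus algebra.

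Mathieu and Wilson~\cite{MW} discovered that this model has two regimes, both of positive limiting probability.
In the \emph{subcritical} regime $n\mu_n\leq 1/e$ the optimal cycle has bounded length, and they found the limit laws of $n\mu_n$ and $|\cC_n|$.
In the \emph{supercritical} regime $n\mu_n>1/e$ the length diverges, and the corresponding limit laws have remained unknown.
We determine them here.

One constant in our result comes from the delayed logistic equation
\begin{equation}\label{eq:wave}
 g'(t)=-e^{-1}\big(1-g(t)\big)g(t-1).
\end{equation}
We shall see in Lemma~\ref{lem:wave} that~\eqref{eq:wave} has a decreasing solution $g:\bR\to(0,1)$, unique up to translation.
Exactly one translate satisfies $g(t)=(t+b+o(1))e^{-t}$ as $t\to\infty$ for some real $b$, and this defines $b$.

\begin{definition}
Let $L=\log n$ and $\kappa=2b-\frac13-\log 2$. Define $Y_n$ and $Z_n$ by
\[
 \mu_n=\frac{1}{en}\left(1+\frac{\pi^2}{2L^2}-\frac{\pi^2(Y_n+\kappa)}{L^3}\right),
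 \qquad |\cC_n|=\frac{L^3}{\pi^2}\,Z_n .
\]
\end{definition}

Let $S$ have the Landau distribution, the totally skewed $1$-stable law with $\bE e^{-sS}=s^s$ for $s\geq0$.
We can now state our main theorem.

\begin{theorem}\label{thm:main}
Conditionally on the event $n\mu_n>1/e$, whose probability tends to $e^{-1+1/e}$, the pair $(Y_n,Z_n)$ converges in distribution to a pair $(Y,Z)$ with density
\begin{equation}\label{eq:density}
 f(y,\ell)=\frac{e^{-\ell(1+y)}}{\Gamma(\ell)}\,\bE\big[(y-S)_+^{\ell}\big],\qquad y\in\bR,\ \ell>0.
\end{equation}
Equivalently, for all $s,\ell\geq 0$,
\begin{equation}\label{eq:laplace}
 \bE\big[e^{-sY};\,Z>\ell\big]=e^{-\ell}(\ell+s)^s .
\end{equation}
In particular, $Z$ is exponential with mean $1$ and $Y$ has the Landau distribution.
\end{theorem}

Only the behaviour of the weight distribution near $0$ matters. For instance, the next result covers uniform weights on $[0,1]$.

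\begin{corollary}\label{cor:general}
Theorem~\ref{thm:main} also holds for i.i.d.\ non-negative weights with a density equal to $1+O(x^a)$ as $x\downarrow0$, where $a>1/2$.
\end{corollary}

\subsection{Previous work}
Finding a minimum mean-weight cycle is a basic problem of network optimisation, solved in polynomial time by Karp~\cite{Karp}.
Mathieu and Wilson~\cite{MW} began the study of the random instance, motivated by the observed speed of the algorithm of Young, Tarjan and Orlin~\cite{YTO}.
In the supercritical regime they showed that $n\mu_n\to1/e$ and that $|\cC_n|$ has order at least $\log^2n\log\log n$.
The value $1/e$ is also the threshold for long paths of small mean weight, which were studied by Aldous~\cite{Aldous}, Ding~\cite{Ding}, and Ding and Goswami~\cite{DG}.

The best previous result on the supercritical regime is due to Ding, Sun and Wilson, and was proved by a refined second moment method.

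\begin{theorem}[\cite{DSW}]\label{thm:DSW}
Conditionally on $n\mu_n>1/e$, the sequences $Y_n$ and $\log Z_n$ are tight, and their subsequential limits have no atoms.
The same is true in the undirected complete graph.
\end{theorem}

This does not say whether either sequence converges.
Our proof makes no use of Theorem~\ref{thm:DSW}, and so also gives a new proof of its directed case.
We do not treat the undirected case.

Our proof has parallels with the work of Coulson~\cite{Coulson} on the longest cycles of the barely subcritical directed configuration model.
He avoids higher moments by conditioning on a single cycle, in a way that leaves the law of the rest of the digraph explicit.
He then evaluates one first moment sharply, by showing that a sum over cycles may be replaced by a sum over walks, and he controls an exploration process through its drift.
The Chen--Stein method turns these estimates into a limit law.
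In our setting long light cycles overlap heavily, so Poisson approximation is only used for the short ones, as in~\cite{MW}.
For the long ones we condition on the cycle together with the shortest path tree that certifies its optimality.
At most one cycle has such a certificate, so the first moment is exactly the distribution we want.

We borrow ideas from the theory of branching processes.
The correction $\pi^2/(2\log^2n)$ and the sine profile behind it are those of Brunet and Derrida~\cite{BD}, and the killed random walk of~\cite{DSW} plays a similar part.
The time scale $\log^3n$ and the exponent $s\log s$ appear in the work of Berestycki, Berestycki and Schweinsberg~\cite{BBS} on branching Brownian motion with absorption.
Our construction of a travelling wave from a branching semigroup follows Neveu~\cite{Neveu}, and~\eqref{eq:wave} is a form of the equation of Wright~\cite{Wright}.
The tail of the total progeny of a killed branching random walk was found by A\"id\'ekon, Hu and Zindy~\cite{AHZ}. We need only a weaker estimate, which we prove directly.

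\subsection{Organization}
Section~\ref{sec:counting} gives an exact formula for the law of the optimal cycle in terms of an exploration process and a random map.
Section~\ref{sec:delay} collects what we need about delay equations and a related branching process.
Theorem~\ref{thm:main} and Corollary~\ref{cor:general} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} lists some open questions.

\section{Cycle Counting}\label{sec:counting}
It is convenient to add a loop at each vertex, with its own exponential weight.
We write $\cC_n^\circ$ and $\mu_n^\circ$ for the optimal cycle and its mean weight when loops are allowed.

\begin{definition}\label{def:process}
Let $c>0$. Under $\bP_c$, the \emph{exploration process} $G$ is the right-continuous process with $G(t)=n$ for $t<0$ and $G(0)=n-1$, which afterwards decreases by one at rate
\[
 \frac cn\,\big(n-G(t)\big)\,G(t-1),
\]
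and is stopped if it reaches $-1$.
It reaches $0$ almost surely.
For $i\in[n]$ let $t_i$ be the time of the jump from $i$ to $i-1$, and let $a_i=G(t_i-1)$. Thus $0=t_n<\dots<t_1$ and $i\leq a_i\leq n$.

Given $G$, let $p:[n]\to[n]$ be the random map whose values are independent, with $p(i)$ uniform on $[a_i]$.
Let $\cU$ be the event that $G$ never reaches $-1$ and $p$ has exactly one cycle. On $\cU$ we denote this cycle by $C$.
\end{definition}

\begin{lemma}\label{lem:exact}
For every measurable $\varphi\geq0$,
\[
 \bE\,\varphi\big(n\mu_n^\circ,|\cC_n^\circ|\big)=\int_0^\infty n\,\bE_c\big[\,|C|\,\varphi(c,|C|);\,\cU\,\big]\,dc .
\]
\end{lemma}
\begin{proof}
Fix a map $p$ with exactly one cycle, of length $m$.
The arcs $p(v)v$, which we call the arcs of $p$, contain exactly one directed cycle. Let $\mu$ be its mean weight.
There are reals $(t_v)$, unique up to an additive constant, with
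\begin{equation}\label{eq:tight}
 W_{p(v)v}=\mu(1+t_{p(v)}-t_v)\qquad\text{for all }v.
\end{equation}
Let $\cE_p$ be the event that $W_{uv}>\mu(1+t_u-t_v)$ for every other arc $uv$.

On $\cE_p$, summing around cycles shows that the cycle of $p$ is the unique optimal cycle.
Moreover, if $r$ lies on it, then $\mu(t_r-t_v)$ is the distance from $r$ to $v$ for the weights $W-\mu$.
So the weights determine $p$, and the events $\cE_p$ are disjoint.
Conversely, the weights $W-\mu_n^\circ$ have no negative cycle.
Take a shortest path tree from a vertex of $\cC_n^\circ$ which contains all but the last arc of $\cC_n^\circ$, and add that arc.
This gives a map $p$ for which the inequalities defining $\cE_p$ hold weakly, and equality has probability zero.
Hence almost surely exactly one $\cE_p$ occurs.

We use~\eqref{eq:tight} to change variables from the weights of the arcs of $p$ to $\mu$ and $(t_v)$, with one $t_v$ set to $0$.
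The map is linear in $\mu$ and $(\mu t_v)$.
Adding up the rows belonging to the cycle gives the row $(m,0,\dots,0)$, and the other $n-1$ rows give the incidence matrix of a spanning tree.
So the Jacobian is $m\mu^{n-1}$, and on $\cE_p$ the new variables have density
\[
 m\mu^{n-1}\exp\Big(-\mu\sum_{u,v}(1+t_u-t_v)_+\Big)\prod_v\one\{t_{p(v)}>t_v-1\}.
\]
Now sum over $p$. At the cost of a factor $n!$ we may assume that $0=t_n<\dots<t_1$.
Put $G(t)=|\{i:t_i>t\}|$ and $a_i=G(t_i-1)$.
The indicators then say that $p(i)\leq a_i$ for all $i$, and
\[
 I:=\sum_{u,v}(1+t_u-t_v)_+=\int_0^\infty(n-G(t))\,G(t-1)\,dt.
\]
Thus each admissible pair $((t_i),p)$ has weight $n!\,m\mu^{n-1}e^{-\mu I}$.
Under $\bP_c$ with $c=n\mu$, the density of the same pair on $\cU$ is
\[
 e^{-\mu I}\prod_{i=1}^{n-1}\mu(n-i)a_i\prod_{i=1}^n\frac1{a_i}=\frac{(n-1)!}{n}\,\mu^{n-1}e^{-\mu I},
\]
since $a_n=n$. The ratio of the two is $n^2m$, and $d\mu=dc/n$.
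\end{proof}

To use this formula we need the probability that a given cycle of $p$ is its only one.
Part~(ii) of the next lemma is a form of a lemma of Burtin~\cite{Burtin}.

\begin{lemma}\label{lem:maps}
Let $1\leq k<n$.
\begin{enumerate}[(i)]
\item Let $p(i)$ be independent and uniform on $[a_i]$, where $i\leq a_i\leq n$. The probability that $p$ has no cycle inside $\{k+1,\dots,n\}$ is $k/n$.
\item Partition $[k]$ into possibly empty blocks $B_0,\dots,B_r$. Independently for each $i\geq1$, send all of $B_i$ to one uniform element of $[k]$. The probability that every orbit reaches $B_0$ is $|B_0|/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\cE_i$ be the event that there is no cycle inside $\{i,\dots,n\}$.
On $\cE_{i+1}$ the sequence $p(i),p^2(i),\dots$ visits $[i]$, and $\cE_i$ fails exactly when the first visit is at $i$.
Applying a permutation of $[i]$ to the values $p(j)$ with $j\geq i$ preserves their law and the event $\cE_{i+1}$.
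So the first visit is uniform and $\bP(\cE_i\mid\cE_{i+1})=1-1/i$. The product over $i>k$ is $k/n$.

(ii) We use induction on $r$, the case $r=0$ being trivial. Let $\beta_i=|B_i|/k$.
If $B_r$ is sent into itself then the event fails. Otherwise merge $B_r$ with the block into which it is sent.
The probability is therefore $\beta_0(\beta_0+\beta_r)+(1-\beta_0-\beta_r)\beta_0=\beta_0$.
\end{proof}

Long stretches of the cycle will be replaced by random walks.
Given $(a_i)$ and $k$, consider the Markov chain which moves from $i$ to a uniform element of $[a_i]$.
An \emph{excursion} $\gamma$ from $j>k$ is the sequence of states that the chain started at $j$ visits before it enters $[k]$. We write $|\gamma|$ for the number of its terms.
For $0<z\leq1$ define $\rho_n,\dots,\rho_k$ by
\begin{equation}\label{eq:rho}
 \rho_n=1,\qquad (i-1)\rho_{i-1}=i\rho_i-z\rho_{a_i}\quad(k<i\leq n).
\end{equation}

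\begin{lemma}\label{lem:walk}
The sequence $\rho_i$ is non-increasing in $i$, and $1\leq\rho_i\leq z+(1-z)n/i$.
An excursion from $j$ satisfies $\bE z^{|\gamma|}=z\rho_{a_j}/\rho_k$.
\end{lemma}
\begin{proof}
We have $(i-1)(\rho_{i-1}-\rho_i)=\rho_i-z\rho_{a_i}$, which is non-negative by downward induction.
As $\rho_{a_i}\geq1$, we also have $(i-1)(\rho_{i-1}-z)\leq i(\rho_i-z)$, and this gives the upper bound.
Let $w_j=z\rho_{a_j}/\rho_k$. Summing~\eqref{eq:rho} over $k<i\leq a_j$ gives
\[
 w_j=\frac z{a_j}\Big(k+\sum_{k<i\leq a_j}w_i\Big).
\]
These are the first-step equations for $\bE z^{|\gamma|}$. Their solution is unique because the chain enters $[k]$ almost surely.
\end{proof}

\section{Delay Equations}\label{sec:delay}
Once $G$ is much smaller than $n$, its drift is close to $-cG(t-1)$. We begin with this linear equation.

The function $\omega\mapsto(\omega/\sin\omega)e^{-\omega\cot\omega}$ increases from $1/e$ to $\infty$ on $[0,\pi)$.
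For $c\geq1/e$ let $\omega=\omega(c)$ be the point at which it equals $c$, and let $\sigma=\omega\cot\omega$.
When $\omega=0$ we take $\sigma=1$ and read $\sin(\omega t)/\omega$ as $t$. As $\omega\to0$,
\begin{equation}\label{eq:omega}
 \sigma=1-\omega^2/3+O(\omega^4),\qquad \log(ec)=\omega^2/2+O(\omega^4).
\end{equation}
Let $D_c(t)=0$ for $t<0$ and $D_c(t)=1-c\int_0^tD_c(r-1)\,dr$ for $t\geq0$.

\begin{lemma}\label{lem:linear}
There is $c_0>1/e$ such that the following hold uniformly for $c\in[1/e,c_0]$.
\begin{enumerate}[(i)]
\item Both $D_c(t)$ and $D_c'(t)$ are $O(e^{-0.95t})$ for $t>0$.
\item If $H$ is bounded, monotone and right-continuous on $(-\infty,t]$, then
\[
 H(t)=\int_{(-\infty,t]}D_c(t-r)\big(dH(r)+cH(r-1)\,dr\big).
\]
\item If $0\leq F(r)\leq B\min(1,e^{-1.8r})$ for all $r$, then for $t\geq0$,
\[
 \int_{-\infty}^tD_c(t-r)F(r)\,dr=e^{-\sigma t}\Big(\alpha\,\frac{\sin\omega t}{\omega}+\alpha'\cos\omega t\Big)+O(Be^{-3t/2}).
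\]
For fixed $B$ the coefficients $\alpha,\alpha'$ are continuous in $(c,F)$ under pointwise convergence of $F$. If $c=1/e$, then $\alpha=2\int e^rF(r)\,dr$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $c_0$ so that $c_0e^2<\pi$ and $\sigma\geq0.96$ for $c\leq c_0$.
The Laplace transform of $D_c$ is $1/(\zeta+ce^{-\zeta})$.
A pole with $\operatorname{Re}\zeta\geq-2$ has $|\zeta|<\pi$. Taking real and imaginary parts shows that the only such poles are $-\sigma\pm i\omega$, which merge into a double pole when $c=1/e$.
The residues of $e^{\zeta t}/(\zeta+ce^{-\zeta})$ at these poles sum to
\[
 D^*_c(t)=\frac{2e^{-\sigma t}}{\omega^2+(1-\sigma)^2}\big(\omega\sin\omega t+(1-\sigma)\cos\omega t\big).
\]
By~\eqref{eq:omega} this extends continuously to $D^*_{1/e}(t)=(2t+\frac23)e^{-t}$, and $D_c^*(t)=O((1+|t|)e^{-\sigma t})$ for all real $t$.

Move the contour in the inversion formula to $\operatorname{Re}\zeta=-2$.
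On this line the transform is $1/\zeta+O(|\zeta|^{-2})$ uniformly in $c$, and the term $1/\zeta$ contributes nothing for $t>0$.
Hence $D_c(t)=D_c^*(t)+O(e^{-2t})$ for $t>0$. Together with $D_c'(t)=-cD_c(t-1)$ this gives~(i), and~(ii) follows by integrating $d_r\big(D_c(t-r)H(r)\big)$ over $(-\infty,t]$.

In~(iii), replacing $D_c$ by $D_c^*$ and extending the integral to all of $\bR$ causes an error $O(Be^{-1.8t})$.
The addition formulae put $\int_\bR D_c^*(t-r)F(r)\,dr$ in the stated form.
The coefficients are integrals with integrands $O((1+|r|)e^{\sigma r}F(r))$, so dominated convergence gives their continuity.
\end{proof}

The last steps of the exploration will be described by the following \emph{branching process}.
Every particle has a depth $s\geq-1$. The depths of its children form a Poisson process of rate $1/e$ on $(0,s+1)$.
For $x\geq0$ let $N_x$ be the total number of particles, including the first, when we start from one particle of depth $x-1$.
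Since $1+e^{-1}\int_0^xe^{s+1}ds=e^x$, induction on the number of generations gives $\bE N_x\leq e^x$.
Put
\[
 V_x(\beta)=-\log\bE e^{-\beta N_x}.
\]

\begin{lemma}\label{lem:wave}
There is a smooth increasing bijection $\Psi:\bR\to(0,\infty)$ with the following properties, where $g(t)=1-e^{-\Psi(-t)}$.
\begin{enumerate}[(i)]
\item $V_x(\Psi(t))=\Psi(t+x)$ and $\Psi'(t)=e^{-1}(1-e^{-\Psi(t+1)})$.
\item The function $g$ solves~\eqref{eq:wave}, and $g(t-1)\leq eg(t)$ for all $t$.
\item There is a constant $b$ such that, as $t\to\infty$ and for $j=0,1,2,3$,
\[
 g(t)=(t+b)e^{-t}+O(e^{-3t/2}),\qquad\Psi^{(j)}(-t)=(t+b-j)e^{-t}+O(e^{-3t/2}).
\]
\item Any non-increasing solution $\tilde g:(-\infty,t_*)\to[0,1]$ of~\eqref{eq:wave} which takes a value in $(0,1)$ agrees with a translate of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from depth $x+x'-1$, and delete every particle born at depth at most $x'$, together with its descendants.
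What is left is a copy of the process counted by $N_x$.
Each remaining particle, with its deleted children and their descendants, gives an independent copy of $N_{x'}$.
So $N_{x+x'}$ is a sum of $N_x$ independent copies of $N_{x'}$, and $V_{x+x'}=V_x\circ V_{x'}$.

Each $V_x$ is an increasing bijection of $(0,\infty)$, so we may put $V_{-x}=V_x^{-1}$. Let $\Psi(t)=V_t(\beta_0)$ for some $\beta_0>0$.
Conditioning on the first generation gives
\[
 V_x(\beta)=\beta+e^{-1}\int_0^x\big(1-e^{-V_{s+1}(\beta)}\big)\,ds,
\]
and~(i) follows. The equation in~(i) shows that $\Psi$ is smooth and increases from $0$ to $\infty$, and that $g$ solves~\eqref{eq:wave}.
Jensen's inequality gives $\Psi(t+1)\leq e\Psi(t)$, and hence $g(t-1)\leq eg(t)$ by concavity.

For~(iii), let $\varrho=\liminf_{t\to-\infty}\Psi'(t)/\Psi(t)\in[0,1]$.
As $\Psi'(t)\sim e^{-1}\Psi(t+1)$ when $t\to-\infty$, we have $\varrho\geq e^{\varrho-1}$, which forces $\varrho=1$.
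So $g(t)=O(e^{-0.9t})$.
Lemma~\ref{lem:linear} with $c=1/e$, $H=g$ and $F(r)=e^{-1}g(r)g(r-1)$ now gives $g(t)=(\alpha t+\alpha')e^{-t}+O(e^{-3t/2})$ with $\alpha>0$.
Changing $\beta_0$ translates $g$, and we choose it so that $\alpha=1$.
This proves the estimates for $g$ and $\Psi$. Those for $j=1,2,3$ follow in turn from the equation in~(i) and its first two derivatives.

For~(iv), the function $w=1-\tilde g$ is positive and satisfies $(\log w)'(t)=e^{-1}\tilde g(t-1)$.
It therefore decays exponentially at $-\infty$, and for some constant $a$,
\[
 \log w(t)=t/e+a-e^{-1}\int_{-\infty}^{t-1}w(r)\,dr .
\]
Let $w_0$ be the translate of $1-g$ with the same constant $a$.
Then $\Delta=\sup_{t\leq s}|\log w(t)-\log w_0(t)|$ is finite and $\Delta\leq\Delta\int_{-\infty}^s\max(w,w_0)$.
So $w=w_0$ near $-\infty$, and~\eqref{eq:wave} propagates this equality one unit interval at a time.
\end{proof}

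\begin{lemma}\label{lem:fourier}
There is $\delta>0$ such that for all $0<\beta\leq|\xi|\leq\pi$,
\[
 \bE\big[e^{-\beta N_1}(1-\cos\xi N_1)\big]\geq\frac{\delta|\xi|}{\log^2(10/|\xi|)}.
\]
\end{lemma}
\begin{proof}
If $\beta=\Psi(t)$ then $\bE e^{-\beta N_1}=1-e\Psi'(t)$. Differentiating twice in $\beta$ and using Lemma~\ref{lem:wave}(iii),
\[
 \bE\big[N_1^2e^{-\beta N_1}\big]=e\,\frac{\Psi''(t)^2-\Psi'(t)\Psi'''(t)}{\Psi'(t)^3}\sim\frac{e}{\beta\log^2(1/\beta)}\qquad\text{as }\beta\to0.
\]
Karamata's Tauberian theorem~\cite[Section XIII.5]{Feller} says that a measure with Laplace transform asymptotic to $\beta^{-1}l(1/\beta)$, where $l$ is slowly varying, gives mass $(1+o(1))xl(x)$ to $[0,x]$.
So $\bE[N_1^2;N_1\leq x]\sim ex/\log^2x$.
The expectation in the lemma is at least $\frac{\xi^2}{3e}\bE[N_1^2;N_1\leq1/|\xi|]$, which deals with small $|\xi|$.
For $|\xi|$ bounded away from $0$ it is enough that $\bP(N_1=1)>0$.
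\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The proof has four parts.
First, Poisson approximation for short cycles bounds the probability of the supercritical regime from above.
Second, we show that $G$ follows a deterministic curve until only $\sqrt L$ vertices remain.
Third, we compare these last vertices with the branching process.
Finally, we sum over long cycles to bound the integrand of Lemma~\ref{lem:exact} from below.
The total mass of this lower bound will match the upper bound, so no other cycles need to be considered.

\subsection{Short Cycles}
The following bound is due to Mathieu and Wilson~\cite{MW}. We include the argument as it is brief.

\begin{lemma}\label{lem:short}
$\limsup_{n\to\infty}\bP(n\mu_n>1/e)\leq e^{-1+1/e}$.
\end{lemma}
\begin{proof}
Fix $m$. For each cycle $C$ with $2\leq|C|\leq m$, let $X_C$ indicate that its mean weight is at most $1/(en)$, and let $X=\sum X_C$.
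A cycle of length $j$ has $\bE X_C\sim(j/en)^j/j!$, so $\bE X\to\sum_{j=2}^mj^{j-1}e^{-j}/j!$.

Each $X_C$ is independent of the family of cycles vertex-disjoint from $C$. So the Chen--Stein bound of~\cite[Theorem 1]{AGG} reads
\[
 |\bP(X=0)-e^{-\bE X}|\leq\sum_{C\cap C'\neq\emptyset}\bE X_C\,\bE X_{C'}+\sum_{C\cap C'\neq\emptyset,\ C\neq C'}\bE(X_CX_{C'}).
\]
The first sum is $O(1/n)$. So is the second, because $C\cup C'$ has more arcs than vertices and all of them must have weight at most $m/n$.
Now let $m\to\infty$ and use $\sum_{j\geq1}j^{j-1}e^{-j}/j!=1$.
\end{proof}

\subsection{The Exploration Process}
Until Section~\ref{sec:together} we fix $y\in\bR$ and work under $\bP_c$, where
\begin{equation}\label{eq:cy}
 c=\frac1e\left(1+\frac{\pi^2}{2L^2}-\frac{\pi^2(y+\kappa)}{L^3}\right).
\end{equation}
For fixed $\theta\geq0$ we put $z=\exp(-\pi^2\theta/L^3)$. By~\eqref{eq:omega},
\begin{equation}\label{eq:A}
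 A:=\pi/\omega(c)=L+y+\kappa+o(1),\qquad \pi/\omega(cz)=A+\theta+o(1).
\end{equation}
Let $k=\lfloor\sqrt L\rfloor$, and let $\tau=t_{k+1}$ be the time at which $G$ reaches $k$. For $t\leq\tau$ put $g_n(t)=G(t)/n$, $\rho(t)=\rho_{G(t)}$ and
\[
 \cM(t)=G(t)-k-\int_t^\tau c\,(1-g_n(r))\,G(r-1)\,dr .
\]
Call the trajectory $(G(t))_{t\leq\tau}$ \emph{good} if $|\cM(t)|\leq G(t)^{2/3}$ for all $t\leq\tau$.
The integrals of the jump rate between consecutive jumps are independent standard exponentials.
When $G(t)=j$, the integral in $\cM(t)$ lies between the sums of the last $j-k-1$ and the last $j-k$ of those before $\tau$.
Since $k\to\infty$, the law of the iterated logarithm shows that the trajectory is good with high probability.

From now on we fix a good trajectory for each $n$. The choice is arbitrary, so all our estimates hold uniformly over good trajectories.

\begin{lemma}\label{lem:explore}
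The following hold for large $n$.
\begin{enumerate}[(i)]
\item $G(t-1)\leq3G(t)$ for all $t\leq\tau$. In particular $a_i\leq3i$ for $i>k$.
\item There are $h\sim\log k$ and $u=e^{b-\kappa-y}+o(1)$ such that, uniformly for $0\leq r\leq2$,
\[
 G(\tau-r)=u\,(h+r)\,e^{h+r}\big(1+o(h^{-2})\big).
\]
\item Uniformly for $0\leq r\leq2$, we have $\rho(\tau-r)/\rho(\tau)=1-\theta r/h^2+o(h^{-2})$.
\end{enumerate}
\end{lemma}

None of these statements depends on the origin of time. While proving them we move the origin to the first time at which $g_n\leq g(0)$.
The letter $K$ denotes a constant which may change from line to line.

\begin{claim}\label{cl:local}
We have $\tau\to\infty$, and $g_n\to g$ uniformly on $(-\infty,s]$ for each fixed $s$.
\end{claim}
\begin{proof}
For $t\leq\tau$ we have $g_n(t)=g(0)-c\int_0^t(1-g_n(r))g_n(r-1)\,dr+O(n^{-1/3})$.
So every subsequence has a further subsequence along which $\tau\to t_*\in(0,\infty]$ and $g_n(\min(\cdot,\tau))$ converges locally uniformly.
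The limit solves~\eqref{eq:wave} on $(-\infty,t_*)$ and equals $g(0)$ at $0$, so it is $g$ by Lemma~\ref{lem:wave}(iv).
As $g_n(\tau)\to0$ and $g>0$, we must have $t_*=\infty$.
Uniformity near $-\infty$ follows from monotonicity.
\end{proof}

Let $H=\rho G$, and let $\tau'$ be the smaller of $\tau$ and the first time at which $\rho\geq2$.
By Lemma~\ref{lem:walk} and Claim~\ref{cl:local}, $\rho$ is non-decreasing, $\rho\to1$ locally uniformly, and $\tau'\to\infty$.
Equation~\eqref{eq:rho} says that $dH(t)=z\rho(t-1)\,dG(t)$. So for $t\leq\tau'$,
\[
 dH(t)+czH(t-1)\,dt=nF(t)\,dt+z\rho(t-1)\,d\cM(t),
\]
where $F(t)=cz\,g_n(t)g_n(t-1)\rho(t-1)$ for $t\leq\tau'$ and $F(t)=0$ for $t>\tau'$.

Apply Lemma~\ref{lem:linear}(ii).
On $(t-j,t-j+1]$ the function $r\mapsto D_{cz}(t-r)\rho(r-1)$ has supremum norm and total variation $O(e^{-0.95j})$.
Integrating by parts on each of these intervals gives, for $t\leq\tau'$,
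\begin{equation}\label{eq:voc}
 H(t)=n\int_{-\infty}^tD_{cz}(t-r)F(r)\,dr+O\Big(\sum_{j\geq1}e^{-0.95j}G(t-j)^{2/3}\Big).
\end{equation}
We first use this with $\theta=0$, in which case $\rho=1$, $H=G$ and $\tau'=\tau$.

\begin{claim}\label{cl:apriori}
$B:=\sup_{t\leq\tau}e^{0.9t}g_n(t)$ is bounded.
\end{claim}
\begin{proof}
Fix a large $s$. For $s\leq t\leq\tau$, splitting the integral in~\eqref{eq:voc} at $s$ gives
\[
 g_n(t)\leq K\Big(e^{0.95(s-t)}+g_n(s)Be^{-0.9t}+n^{-1/3}(Be^{-0.9t})^{2/3}\Big),
\]
with $K\geq1$ independent of $s$.
Since $nBe^{-0.9t}\geq G(t)\geq k$, the last term is at most $k^{-1/3}Be^{-0.9t}$.
Hence $B\leq Ke^{0.9s}+K(g_n(s)+k^{-1/3})B$.
By Claim~\ref{cl:local}, the coefficient of $B$ on the right is below $1/2$ if $s$ and then $n$ are large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:explore}]
By the two claims, for every fixed $\theta$ the function $F$ satisfies the hypothesis of Lemma~\ref{lem:linear}(iii) and converges pointwise to $e^{-1}g(r)g(r-1)$.
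So its coefficients $(\alpha,\alpha')$ converge to $(1,b)$.
For $\theta=0$ and $t\geq0$, the integral in~\eqref{eq:voc} is therefore $P(t)+O(e^{-3t/2})$, where
\[
 P(t)=\alpha_ne^{-\sigma t}\,\frac{\sin\omega(t+b_n)}{\omega}=\alpha_ne^{-\sigma t}\,\frac{\sin\omega x}{\omega},\qquad x=x(t):=A-b_n-t,
\]
and $\alpha_n\to1$, $b_n\to b$. For $0\leq t\leq A-b_n$, both $ne^{-\sigma t}$ and $ne^{-t}$ have order $e^x$.

Let $B'$ be the supremum of $G(t)e^{-1.1x}$ over $t\leq\min(\tau,A-b_n)$.
For $t\leq0$ we have $G(t)\leq n=O(e^x)$.
For the other $t$ in this range,~\eqref{eq:voc} gives $G(t)\leq K(1+x)e^x+K(B'e^{1.1x})^{2/3}$.
So $B'\leq K+K(B')^{2/3}$, and $B'$ is bounded.
As $G\geq k$ up to time $\tau$, it follows that $\tau<A-b_n$ and that $h:=x(\tau)\to\infty$.
It also follows that the error term in~\eqref{eq:voc} is $O(e^{3x/4})$ for every fixed $\theta$.

For $|b|+2\leq t\leq\tau$ we have $\sin(\omega x)/\omega\geq1/2$, and so
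\begin{equation}\label{eq:profile}
 G(t)=nP(t)\big(1+O(e^{-t/2}+e^{-x/4})\big).
\end{equation}
In this range $P(t-1)/P(t)\leq e(1+1/h)$. This proves~(i) for $t$ above a large constant. For smaller $t$ it follows from Claim~\ref{cl:local} and Lemma~\ref{lem:wave}(ii).

Taking $t=\tau$ in~\eqref{eq:profile} shows that $e^h=O(k)$, and hence $\tau\sim L$.
Let $u=\alpha_nne^{-\sigma(A-b_n)}$, which tends to $e^{b-\kappa-y}$ by~\eqref{eq:omega} and~\eqref{eq:A}.
For $h\leq x\leq h+2$ we have $nP(t)=uxe^x(1+O(h^2/L^2))$. This proves~(ii), and the case $r=0$ gives $h\sim\log k$.

Now let $\theta$ be arbitrary, and let $\tilde\sigma,\tilde\omega$ be the parameters of $cz$. In the same way, for $0\leq t\leq\tau'$,
\[
 H(t)=n\tilde P(t)+O\big(e^x(e^{-t/2}+e^{-x/4})\big),
\]
where
\[
 \tilde P(t)=\tilde\alpha_ne^{-\tilde\sigma t}\,\frac{\sin\tilde\omega(t+\tilde b_n)}{\tilde\omega}=\tilde\alpha_ne^{-\tilde\sigma t}\,\frac{\sin\tilde\omega(x+\theta_n)}{\tilde\omega}.
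\]
Here $\tilde\alpha_n\to1$ and $\tilde b_n\to b$, so $\theta_n\to\theta$ by~\eqref{eq:A}.
Comparing the first expressions for $\tilde P$ and $P$ when $t\leq A/2$, and the second ones when $t\geq A/2$, we see that $\tilde P/P\to1$ uniformly on $[|b|+2,\tau]$.
Hence $\rho(\tau')=1+o(1)$, which means that $\tau'=\tau$.
For $h\leq x\leq h+2$ we obtain $H(t)=\tilde u(x+\theta_n)e^x(1+o(h^{-2}))$ with $\tilde u$ independent of $t$. Therefore
\[
 \frac{\rho(\tau-r)}{\rho(\tau)}=\frac{1+\theta_n/(h+r)}{1+\theta_n/h}+o(h^{-2})=1-\frac{\theta r}{h^2}+o(h^{-2}).\qedhere
\]
\end{proof}

\subsection{The Last Vertices}
Call $j>k$ a \emph{root} if $r_j:=\tau-t_j<1$.
For $0<r\leq1$ there are $G(\tau-r)-k$ roots with $r_j<r$, and all roots lie in $[3k]$.
The map $p$ sends each vertex of $[k]$ either into $[k]$ or to a root.
If $p$ has no cycle inside $[k]$, it arranges $[k]$ into a forest hanging from the roots, in which $p(i)$ is the parent of $i$. We give $i$ the depth $t_i-\tau$.

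For comparison, start an independent branching process from depth $-r_j$ at each root $j$.
Let $T$ be the total number of particles other than the roots.
On the event $T=k$, label these particles by $[k]$ in decreasing order of depth.

\begin{lemma}\label{lem:compare}
Condition on the trajectory up to time $\tau$, and restrict to the event that $G$ never reaches $-1$ and $p$ has no cycle inside $[k]$.
Then the density of the forest on $[k]$, with its depths, is everywhere at least $1-o(1)$ times the density of the branching forest on the event $T=k$.
\end{lemma}
\begin{proof}
Both densities are supported on the forests in which each $i\in[k]$ has positive depth, exceeding that of its parent by less than $1$.
Let $I=\int_\tau^\infty G(t-1)\,dt$, which is the sum of $1+t_j-\tau$ over the roots and the vertices of $[k]$.
The branching forest has density $e^{-k}e^{-I/e}$.
Under $\bP_c$ the density is
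\[
 \prod_{i=1}^k\frac{c(n-i)}{n}\cdot\exp\Big(-c\int_\tau^\infty\frac{n-G(t)}{n}\,G(t-1)\,dt\Big)\geq\Big(1-\frac kn\Big)^ke^{-k}e^{-cI}.
\]
All depths are at most $k$, so $I\leq3k(k+1)=O(L)$, while $c-1/e=O(L^{-2})$.
\end{proof}

A \emph{cluster} is a child of a root together with all its descendants.
In the branching forest the clusters form a Poisson process. The expected number with root $j$ and size $m$ is
\[
 \nu(j,m)=e^{-1}\int_0^{1-r_j}\bP(N_{s+1}=m)\,ds .
\]
Define
\[
 M=\frac{e^{h+4/3-b}}{h},\qquad\eps=\frac{e}{2h^2},\qquad q(\lambda)=\frac1k\sum_{j,m}\nu(j,m)\,m\,e^{-\lambda m/M}.
\]
By Lemma~\ref{lem:explore}(ii) and the choice of $\kappa$,
\begin{equation}\label{eq:scales}
 \tfrac12ue^{b-1/3}\to e^{-y},\qquad e^{-y}M/k\sim\eps .
\end{equation}
Let $X=e^{-y}(y-S)$ and let $f_X$ be its density. Note that $\bE e^{\lambda X}=\exp(e^{-y}\lambda\log\lambda)$ for $\lambda>0$.

\begin{lemma}\label{lem:llt}
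For fixed $\lambda>0$ we have $q(\lambda)=1-\eps(1+\log\lambda+o(1))$. Moreover, uniformly over integers $m$,
\[
 Me^{m/M}\,\bP(T=k-m)=e^{m/M}f_X(m/M)+o(1).
\]
\end{lemma}
\begin{proof}
Let
\[
 \Lambda(\beta)=\log\bE e^{\beta(k-T)}=k\beta-\sum_{j,m}\nu(j,m)(1-e^{-\beta m})=k\beta-\sum_j\big(V_{1-r_j}(\beta)-\beta\big).
\]
If $\beta=\Psi(-a)$, then $V_{1-r_j}(\beta)-\beta=\int_{r_j}^1\Psi'(1-a-r)\,dr$ by Lemma~\ref{lem:wave}(i). Summing over the roots,
\[
 \Lambda(\Psi(-a))=k\Psi(1-a)-\int_0^1G(\tau-r)\,\Psi'(1-a-r)\,dr .
\]
Take $a=h+\frac43-b-\log\lambda$, and put $w=a-1+b=h+\frac13-\log\lambda$.
Both terms on the right have order $h^2$. So Lemmas~\ref{lem:wave}(iii) and~\ref{lem:explore}(ii) give
\begin{align*}
 \Lambda(\Psi(-a))&=ue^{h+1-a}\Big(hw-\int_0^1(h+r)(w+r-1)\,dr\Big)+o(1)\\
 &=\tfrac12u\lambda e^{b-1/3}\big(h-w+\tfrac13\big)+o(1)=e^{-y}\lambda\log\lambda+o(1).
\end{align*}
Also $M\Psi(-a)\to\lambda$. Both limits are locally uniform in $\lambda>0$, and so
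\begin{equation}\label{eq:Lambda}
 \Lambda(\lambda/M)\to e^{-y}\lambda\log\lambda .
\end{equation}
As $\Lambda$ is convex, we may differentiate~\eqref{eq:Lambda} in $\lambda$. Since $\Lambda'(\lambda/M)=k(1-q(\lambda))$, the first statement follows from~\eqref{eq:scales}.

For the second, define $\tilde T$ by $\bP(\tilde T=k-m)=e^{m/M-\Lambda(1/M)}\bP(T=k-m)$.
By~\eqref{eq:Lambda}, $\Lambda(1/M)\to0$ and the moment generating function of $(k-\tilde T)/M$ converges near $0$ to that of the density $e^xf_X(x)$.
So the characteristic functions converge as well.

The variable $\tilde T$ is compound Poisson, with intensity $e^{-m/M}\sum_j\nu(j,m)$ at $m$.
Since $N_{s+1}$ is a sum of $N_s$ copies of $N_1$, we have $\bP(N_{s+1}=m)\geq e^{-s/e}\bP(N_1=m)$.
At least $k/2$ roots have $r_j<1/2$, so $\sum_j\nu(j,m)$ is at least a constant times $k\bP(N_1=m)$.
Now $k/M$ and $\log^2(10M)$ both have order $h^2$, so Lemma~\ref{lem:fourier} gives a constant $\delta'>0$ with
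\[
 \big|\bE e^{i\xi\tilde T/M}\big|=\exp\Big(-\sum_{j,m}\nu(j,m)e^{-m/M}\big(1-\cos(\xi m/M)\big)\Big)\leq e^{-\delta'|\xi|}
\]
for $1\leq|\xi|\leq\pi M$. Fourier inversion and dominated convergence complete the proof.
\end{proof}

\subsection{Long Cycles}
The cycles that we count pass alternately through clusters and along paths outside $[k]$.
We first study independent copies of these pieces.
Let $(j_1,m_1),\dots,(j_J,m_J)$ be independent samples from the probability distribution
\[
 \hat\nu(j,m)=\frac{\nu(j,m)\,m\,e^{-m/M}}{kq(1)}.
\]
Given these, let $\gamma_1,\dots,\gamma_J$ be independent excursions from $j_1,\dots,j_J$.
Put $m_*=\sum m_i$ and $\gamma_*=\sum|\gamma_i|$.
Let $\cD$ be the event that no vertex appears twice in the concatenation of the excursions.

\begin{lemma}\label{lem:excursions}
Suppose that $\eps J\to\ell\in(0,\infty)$. Then
\begin{enumerate}[(i)]
\item $q(1)^J\to e^{-\ell}$, and $m_*/M$ converges in distribution to the law with density $x^{\ell-1}e^{-x}/\Gamma(\ell)$;
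\item $\pi^2\gamma_*/L^3\to\ell$ in probability;
\item $\bP(\cD)\to1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both statements follow from Lemma~\ref{lem:llt}, as $\bE e^{-\lambda m_*/M}=(q(1+\lambda)/q(1))^J\to(1+\lambda)^{-\ell}$.

(ii) Since $\bE N_{s+1}\leq e^{s+1}$,
\begin{equation}\label{eq:rootlaw}
 \bP(j_1=j)\leq\frac{e^{1-r_j}-1}{kq(1)} .
\end{equation}
By Lemma~\ref{lem:explore}(ii), $k^{-1}\sum_j\delta_{r_j}$ converges weakly to $e^r\,dr$ on $[0,1]$.
So the law of $r_{j_1}$ is dominated by a measure which converges to $(e-e^r)\,dr$.
This limit has mass $1$, so it is also the limit of the law of $r_{j_1}$.
Now $\int_0^1(1+r)(e-e^r)\,dr=e/2$, and Lemmas~\ref{lem:walk} and~\ref{lem:explore}(iii) give
\[
 \bE z^{|\gamma_1|}=z\,\bE\,\frac{\rho(\tau-r_{j_1}-1)}{\rho(\tau)}=1-\theta\eps+o(\eps).
\]
Hence $\bE\exp(-\theta\pi^2\gamma_*/L^3)\to e^{-\theta\ell}$ for every $\theta\geq0$.

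(iii) If the chain is at $i>k$, then its next state $i'$ satisfies, for large $n$,
\[
 \bE\big[(i')^{-1/2}\big]\geq\frac{2\sqrt{a_i}-2}{a_i}\geq\frac{1.9}{\sqrt{3i}}\geq1.09\,i^{-1/2}.
\]
The state at which the chain enters $[k]$ is uniform, so its inverse square root has mean at most $2/\sqrt k$.
By optional stopping, the sum of $i^{-1/2}$ along an excursion has mean $O(k^{-1/2})$.

Let $i_1,i_2,\dots$ be the concatenation of the excursions and let $Q_s=\sum_{s'\leq s}i_{s'}^{-1/2}$.
Put $\eta=k^{-1/4}$. As $J=O(\log^2k)$, Markov's inequality shows that $Q_{\gamma_*}\leq\eta$ with high probability.
If $i_{s'}\leq a_{i_s}$ then $a_{i_s}\geq(i_si_{s'})^{1/2}$.
So, given the past, a step of the chain from $i_s$ causes a repetition with probability at most $i_s^{-1/2}Q_s$.
By~\eqref{eq:rootlaw}, a new excursion starts at a given root with probability at most $2/k$.
At most $\sqrt{3k}\,Q_s$ roots have been visited, so this causes a repetition with probability at most $4Q_s/\sqrt k$.
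Summing over the steps taken while $Q_s\leq\eta$, we find that $\cD$ fails with probability at most $o(1)+\eta^2+4\eta J/\sqrt k=o(1)$.
\end{proof}

We can now evaluate the first moment.

\begin{lemma}\label{lem:long}
Let $\varphi\geq0$ be continuous with compact support in $(0,\infty)$, and let $c$ be given by~\eqref{eq:cy}. Then
\[
 \liminf_{n\to\infty}\;n\,\bE_c\big[\varphi(\pi^2|C|/L^3);\,\cU\big]\geq\int_0^\infty\varphi(\ell)f(y,\ell)\,\frac{d\ell}{\ell}.
\]
\end{lemma}
\begin{proof}
Since $\varphi\geq0$, it is enough to prove the bound conditionally on a good trajectory.
This fixes $a_i$ for $i>k$, and the values $p(i)$ with $i>k$ are independent of everything on $[k]$.
Suppose that $G$ never reaches $-1$ and that $p$ forms a forest on $[k]$, and condition on this forest.

Choose distinct clusters $\cT_1,\dots,\cT_J$ and a vertex $v_i$ in each $\cT_i$.
Choose also vertex-disjoint paths $\gamma_1,\dots,\gamma_J$ outside $[k]$, where $\gamma_i$ is a possible excursion from the root of $\cT_i$.
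These data define a cycle $C'$, which follows the forest from $v_i$ to the root of $\cT_i$, runs along $\gamma_i$, and then jumps to $v_{i+1}$, with $v_{J+1}=v_1$.
Each such cycle arises from exactly $J$ choices of the data.
It is a cycle of $p$ with probability $w(C')=\prod_{i\in C',\,i>k}a_i^{-1}$.

\begin{claim}\label{cl:only}
Given that $C'$ is a cycle of $p$, it is the only one with probability at least $\sum_i|\cT_i|/n$.
\end{claim}
\begin{proof}
Let $U$ be the set of vertices outside both $[k]$ and $C'$. The conditioning does not affect $p$ on $U$.
For each $i\in U$ reveal whether $p(i)>k$, and if so reveal $p(i)$.
By Lemma~\ref{lem:maps}(i), with probability at least $k/n$ there is no cycle inside $U$.
In that case the orbit of each vertex of $[k]$ can be followed until it either meets $C'$ or reaches some $i\in U$ with $p(i)\leq k$.
This partitions $[k]$ into a block $B_0\supseteq\bigcup\cT_i$ and one block for each such $i$.
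The unrevealed values are independent and uniform on $[k]$.
By Lemma~\ref{lem:maps}(ii), every orbit meets $C'$ with probability $|B_0|/k$.
\end{proof}

By Claim~\ref{cl:only} and Lemma~\ref{lem:compare}, the quantity that we wish to bound is at least $1-o(1)$ times
\begin{equation}\label{eq:firstmoment}
 \sum_{J\geq1}\frac1J\,\bE\Big[\one\{T=k\}\sum_{(\cT_i,v_i,\gamma_i)_{i\leq J}}w(C')\,\varphi\big(\pi^2|C'|/L^3\big)\sum_i|\cT_i|\Big],
\end{equation}
where the expectation is over the branching forest.
The cycle $C'$ has at most $k$ vertices in $[k]$.
So we may replace $\varphi(\pi^2|C'|/L^3)$ by $\varphi_n(\pi^2\sum|\gamma_i|/L^3)$, where $\varphi_n(x)$ is the minimum of $\varphi$ on $[x,x+\pi^2k/L^3]$. Note that $\varphi_n\to\varphi$ uniformly.

An excursion follows a given path $\gamma$ with probability $k\prod_{i\in\gamma}a_i^{-1}$.
Hence the sum of $w(C')$ over the $v_i$ and $\gamma_i$ is $\prod_i(|\cT_i|/k)$ times an expectation over independent excursions, restricted to the event that no vertex is repeated.
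For the sum over clusters we use the multivariate Mecke equation~\cite[Theorem 4.4]{LP}.
It says that the mean of a sum over $J$-tuples of distinct points of a Poisson process is found by adding $J$ points to the process and integrating each against the intensity.
So~\eqref{eq:firstmoment} is at least $\sum_{J\geq1}R_J/J$, where
\[
 R_J=q(1)^J\;\bE\Big[\frac{m_*}{M}\,P_n(m_*)\,\varphi_n\big(\pi^2\gamma_*/L^3\big);\,\cD\Big],\qquad P_n(m)=Me^{m/M}\bP(T=k-m).
\]
Take $J=J(\ell)=\lceil\ell/\eps\rceil$. By Lemmas~\ref{lem:llt} and~\ref{lem:excursions},
\[
 \liminf_{n\to\infty}R_{J(\ell)}\geq e^{-\ell}\varphi(\ell)\int_0^\infty x\,e^xf_X(x)\,\frac{x^{\ell-1}e^{-x}}{\Gamma(\ell)}\,dx
 =\varphi(\ell)\,\frac{e^{-\ell}\,\bE[X_+^\ell]}{\Gamma(\ell)}=\varphi(\ell)f(y,\ell).
\]
Finally, $\sum_JR_J/J=\int_0^\infty R_{J(\ell)}/(\eps J(\ell))\,d\ell$, and Fatou's lemma gives the result.
\end{proof}

\subsection{Putting the pieces together}\label{sec:together}
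\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that $f$ is a probability density satisfying~\eqref{eq:laplace}. For $s\geq0$ and $\ell>0$,
\[
 \int_\bR e^{-sy}f(y,\ell)\,dy=\frac{e^{-\ell}}{\Gamma(\ell)}\,\frac{\Gamma(\ell+1)}{(\ell+s)^{\ell+1}}\,\bE e^{-(\ell+s)S}
 =\ell e^{-\ell}(\ell+s)^{s-1}=-\frac{d}{d\ell}\Big(e^{-\ell}(\ell+s)^s\Big).
\]
Integrating in $\ell$ gives~\eqref{eq:laplace}, and the case $s=\ell=0$ shows that $f$ has mass $1$.

Let $\chi\geq0$ be continuous with compact support in $\bR\times(0,\infty)$.
Define $Y_n^\circ,Z_n^\circ$ in the same way as $Y_n,Z_n$, but with loops allowed.
Substituting~\eqref{eq:cy} into Lemma~\ref{lem:exact}, we get for large $n$
\[
 \bE\chi(Y_n^\circ,Z_n^\circ)=\frac1e\int n\,\bE_c\Big[\frac{\pi^2|C|}{L^3}\,\chi\Big(y,\frac{\pi^2|C|}{L^3}\Big);\,\cU\Big]dy .
\]
Apply Lemma~\ref{lem:long} with $\varphi(\ell)=\ell\chi(y,\ell)$. By Fatou's lemma, the lower limit of this expression is at least $e^{-1}\iint\chi f$.

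Next we remove the loops. For large $n$ an optimal loop contributes nothing, as its length is outside the support of $\chi$.
Given the other weights, no loop is optimal with probability $e^{-n\mu_n}$.
On the support of $\chi(Y_n,Z_n)$ we have $1/e<n\mu_n=1/e+o(1)$. Hence
\[
 \liminf_{n\to\infty}\bE\big[\chi(Y_n,Z_n);\,n\mu_n>1/e\big]\geq e^{-1+1/e}\iint\chi f .
\]
Letting $\chi$ increase to $1$ and using Lemma~\ref{lem:short}, we find that $\bP(n\mu_n>1/e)\to e^{-1+1/e}$.
Letting $\chi$ increase to the indicator of an open set $O$, we then find that
\[
 \liminf_{n\to\infty}\bP\big((Y_n,Z_n)\in O\mid n\mu_n>1/e\big)\geq\iint_Of .
\]
By the portmanteau theorem, this is the required convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
We may assume that $a\leq1$. Let $\eta=L^2/n$ and truncate every weight at $\eta$.
The squared Hellinger distance between the truncated given law and the truncated exponential law is $O(\eta^{1+2a})=o(n^{-2})$.
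So the two arrays can be coupled so that their truncations agree with high probability.

With exponential weights, the greatest distance from a fixed vertex is a sum of independent exponentials with rates $i(n-i)$, $1\leq i<n$.
Its moment generating function at $n/2$ is $n^{O(1)}$.
So with high probability every ordered pair of vertices is joined by a path of weight less than $\eta$, and this then holds for both arrays.
In that case an optimal cycle has no arc of weight at least $\eta$. Indeed, replacing such an arc by a lighter path would give a closed walk, and hence a cycle, of smaller mean weight.
The two arrays therefore have the same optimal cycle, with the same weight.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}
Together with the subcritical results of~\cite{MW}, Theorem~\ref{thm:main} gives the limit laws of the length and the weight of the optimal cycle of the complete digraph in both regimes.
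The only quantity for which we have no closed form is $b$, which enters the centring of the weight but not the law of the length.
It would be interesting to know whether one exists.

The main question left open is the undirected case.
There an edge of weight less than $\mu_n$ may be traversed back and forth without forming a cycle, so the potentials used in Lemma~\ref{lem:exact} need not exist.
By Theorem~\ref{thm:DSW} the scaling is unchanged, and we expect the following.

\begin{conjecture}
In the undirected complete graph with exponential weights, the pair $(Y_n,Z_n)$ converges in distribution conditionally on $n\mu_n>1/e$.
\end{conjecture}

We do not know whether the limiting length should again be exponential.

\end{document}
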